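# Bounds for the likelihood ratio with more parameters than observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the likelihood ratio statistic for $r$ linear restrictions in a $d$-parameter exponential family, based on $n$ independent observations. We show that its distance to the chisquare distribution, measured by smooth test functions, is at most $C\psi^2d/(n\sqrt r)$, where $\psi$ measures the size of the cumulant tensors. The order is optimal for all $d\ge2$ and all $r$. Every log-concave exponential family has $\psi^2\le C\log(2d)$, with no further assumption, so Wilks' theorem holds for goodness-of-fit tests with nearly $n^2$ parameters. We also show that $\psi$ is bounded for well-conditioned Gaussian graphical models and high-temperature Ising models on graphs of bounded degree.

## 1 Introduction

Wilks' theorem (Wilks, 1938) calibrates the likelihood ratio test. If a null hypothesis imposes $r$ restrictions on a regular model with $d$ parameters, then $W=-2\log\Lambda$ is approximately $\chi^2_r$ for a large sample size $n$. The theorem concerns fixed $d$, but the test is used for models with very many parameters, such as graphical models. We determine how large $d$ may be for a wide class of exponential families. The answer is $d=o(n\sqrt r)$. For a goodness-of-fit test, where $r=d$, this is $d=o(n^2)$.

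The argument runs as follows. Normalise the family so that the true parameter is $0$ and the Fisher information is the identity. The log-likelihood is then $n\{\langle\theta,\bar X\rangle-K(\theta)\}$, with $K$ the cumulant generating function. Put $Y=\sqrt n\,\bar X$ and let $\kappa$ be the third cumulant tensor. Evaluating the log-likelihood at $\theta=\bar X$ suggests that

$$2n\sup_\theta\{\langle\theta,\bar X\rangle-K(\theta)\}\approx |Y|^2-\frac{1}{3\sqrt n}\,\kappa[Y,Y,Y]. \tag{1.1}$$

The usual Taylor estimate of the error is $n|\bar X|^4\approx d^2/n$. When $d>n$ even this estimate is unavailable, because $|\bar X|\approx\sqrt{d/n}$ may exceed the radius of convergence of $K$.

We therefore move from $0$ to $\bar X$ one observation at a time. Each step has length about $\sqrt d/n$, which is small precisely when $d\ll n^2$. Each step is also independent of the point at which we expand. A martingale argument then shows that the Fisher information stays close to the identity along the way, and that the error in (1.1) is of order $d/n$. The cubic term is odd, so its first-order effect cancels. Since $\chi^2_r$ fluctuates on the scale $\sqrt r$, the final error is of order $d/(n\sqrt r)$.

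Our main result, Theorem 2.1, makes this precise under one condition on the cumulant tensors. Its most general consequence is Corollary 3.1. For every exponential family generated by a log-concave density on $\mathbb R^d$, every true parameter and every affine hypothesis, the error is at most

$$C\,\frac{d\log(2d)}{n\sqrt r},$$

with an absolute constant $C$. No moment, smoothness or eigenvalue assumption is needed, and the bound is sharp up to the logarithm.

Anastasiou and Reinert (2018) gave the first explicit bound for general models. It is of order at most $d^7/\sqrt n$ for smooth test functions. Gaunt (2021) obtained the order $1/n$ for multinomial data. For exponential families of growing dimension the benchmark is the range $d=o(n^{2/3})$ of Portnoy (1988).

Sharper information is available for particular models. He, Meng, Zeng and Xu (2021) found the exact thresholds for the classical Gaussian tests, and Sartori (2003) treated independent strata. In logistic regression Wilks' theorem fails when $d$ is proportional to $n$ (Sur, Chen and Candès, 2019), and Chardon, Pathak and Zhivotovskiy (2026) identify $d^{3/2}/n$ as the relevant ratio for a random design. We know of no earlier result that gives a chisquare limit with $d\gg n$ for families without product structure or explicit formulae.

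Several tools come from elsewhere. Following a covariance matrix along a martingale of exponential tilts is modelled on Eldan's (2013) stochastic localisation. Bounds on the third cumulant of a log-concave measure by its Poincaré constant appear there and in Laddha, Lee and Vempala (2020). The use of parity to gain a factor $n^{-1/2}$ is classical; see Gaunt, Pickett and Reinert (2017) for a non-asymptotic version.

The results have limits. We treat exponential families and affine hypotheses, a narrower class than that of Anastasiou and Reinert. The absolute constant is not computed. In Kolmogorov distance we obtain the sharp threshold, but not a sharp rate.

Section 2 states and proves the general bound. Section 3 applies it to log-concave families, Gaussian graphical models and Ising models, and shows that its order cannot be improved.

## 2 The general result

Let $X_1,\dots,X_n\in\mathbb R^d$ be the sufficient statistics of i.i.d. observations from an exponential family. We assume that the true parameter is interior to the natural parameter space and that the Fisher information is nonsingular. The null hypothesis is an affine subspace of codimension $r\in\{1,\dots,d\}$ containing the true parameter. Affine changes of coordinates do not affect $W$, so we may take

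$$P_\theta(dx)=e^{\langle\theta,x\rangle-K(\theta)}P_0(dx),\qquad X_i\sim P_0,\qquad \mathbb EX_i=0,\qquad \operatorname{Cov}X_i=I .$$

The null hypothesis is then a linear subspace $\Theta_0$, and

$$W=2n\Big(\sup_{\theta\in\mathbb R^d}-\sup_{\theta\in\Theta_0}\Big)\{\langle\theta,\bar X\rangle-K(\theta)\}.$$

Here $K=\infty$ outside its domain. If the first supremum is infinite, $W$ may be given any value. The letters $c$ and $C$ denote positive absolute constants, unless a dependence is indicated.

### 2.1 The regularity assumption

We call the indices of a tensor $A$ its legs, and write $|A|$ for the Euclidean norm of its entries. Contraction with a smaller tensor $S$ is written $A[S]$, and contraction with $m$ copies of a vector $v$ is written $A[v^m]$.

Splitting the legs of $A$ into two nonempty groups turns $A$ into a matrix. Let $\|A\|$ be the largest operator norm of a matrix obtained in this way. For a matrix this is the usual operator norm. Two facts follow from the definition:

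$$|A|\le\sqrt d\,\|A\|\ \text{ if one leg has dimension } d,\qquad |A[S]|\le\|A\|\,|S|\ \text{ if a leg is left free.}$$

Our only assumption is the following.

**(R)** There are a number $\psi\ge1$ and a linear map $L$ from $\mathbb R^d$ to real symmetric matrices of some size, with $\|L\|\le\psi$ as a tensor with three legs, such that

$$\|\nabla^mK(\theta)\|\le m!\,\psi^{m-2}\qquad\text{for all } m\ge3$$

at every point of

$$\mathcal G=\{\theta\in\operatorname{int}\operatorname{dom}K:\ \|\nabla^2K(\theta)-I\|\le\tfrac14,\ \|L\theta\|\le1\}.$$

For a test function $h\in C^6(\mathbb R)$ put $|h|_r=\max_{0\le j\le6}r^{j/2}\sup|h^{(j)}|$.

**Theorem 2.1.** *Under (R), for all $n$, $d$, $r$ and $h$,*

$$|\mathbb Eh(W)-\mathbb Eh(\chi^2_r)|\le C\,\frac{\psi^2d}{n\sqrt r}\,|h|_r . \tag{2.1}$$

*Moreover,*

$$\sup_x|\mathbb P(W\le x)-\mathbb P(\chi^2_r\le x)|\le C\Big(\frac{\psi^2d}{n\sqrt r}\Big)^{1/13}. \tag{2.2}$$

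**Remark 2.2.**

**(1)** The norm $|h|_r$ measures smoothness on the scale $\sqrt r$ of the fluctuations of $\chi^2_r$.

**(2)** The ratio $n/\psi^2$ acts as an effective sample size. For $r=d$, Portnoy's range corresponds to $\psi^2$ of order $d$. In the examples below, $\psi$ is bounded or logarithmic.

**(3)** The map $L$ only serves to shrink the set on which the cumulants must be checked. The choice $L=0$ is allowed, and a diagonal $L$ gives a neighbourhood in the maximum norm. Existence of the maximum likelihood estimator is not assumed.

### 2.2 Proof of Theorem 2.1

#### 2.2.1 Reduction to $\psi=1$

For $\theta\in\mathcal G$, the Taylor series of $K$ at $\theta$ converges in the ball of radius $1/\psi$ about $\theta$. After exponentiation, so does the moment series of $P_\theta$. Hence this open ball lies in the domain of $K$, and the series represents $K$ there.

We may assume that $|h|_r\le1$. We may also assume that $\psi^2d/(n\sqrt r)$ is below a small absolute constant, since otherwise the theorem is trivial. Put

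$$N=\lfloor n/\psi^2\rfloor,\qquad \epsilon=N^{-1/2},\qquad \eta=\frac d{N\sqrt r}\le\frac{2\psi^2d}{n\sqrt r}.$$

Since $1/N\le\sqrt d/N\le\eta$, the number $N$ is large and $\sqrt d/N$ is small.

Let $s=n/N\ge\psi^2$. Divide the sample into $N$ blocks of sizes $n_i\in\{\lfloor s\rfloor,\lceil s\rceil\}$, and let $\xi_i$ be $s^{-1/2}$ times the sum over block $i$. Rescale the parameter, replacing $K$ by $sK(\cdot/\sqrt s)$ and $L$ by $L/\sqrt s$. Then (R) holds with $\psi=1$, and the log-likelihood is $N\ell(\theta)$, where

$$\ell(\theta)=\langle\theta,\bar\xi\rangle-K(\theta),\qquad \bar\xi=N^{-1}\sum_i\xi_i .$$

The $\xi_i$ are independent, with cumulant generating functions $w_iK$. Here $w_i=n_i/s\in[\frac12,2]$ and $\sum_i w_i=N$. From now on $Y=\epsilon\sum_i\xi_i$ and $\kappa=\nabla^3K(0)$.

The Taylor series at a point $\theta\in\mathcal G$ now represents $K$ in the open unit ball about $\theta$. In particular, for $|v|\le1/30$,

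$$\|\nabla^2K(\theta+v)-\nabla^2K(\theta)\|\le\sum_{m\ge1}(m+2)(m+1)|v|^m\le\tfrac14 . \tag{2.3}$$

#### 2.2.2 Moments of polynomials

Call a centred random vector $\xi$ *admissible* if its cumulant tensors satisfy $\|\kappa_m(\xi)\|\le2\,m!$ for all $m\ge2$. The $\xi_i$ are admissible, and so are Gaussian vectors with covariance $w_iI$. Admissibility is preserved by orthogonal projections. It also holds for $\epsilon$ times a sum of at most $N$ independent admissible vectors. We write $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$.

**Lemma 2.3.** *Let $\xi$ be admissible in $\mathbb R^d$ and let $q$ be even. Let $A$ have $m$ distinguished legs of dimension $d$, and possibly further legs.*

1. *For every $m\ge1$, $\ \|A[\xi^m]\|_q\le(2qm)^{2m}d^{\lfloor m/2\rfloor/2}|A|$.*
2. *If $m=2$, then $\|A[\xi^2]-\mathbb EA[\xi^2]\|_q\le C_q|A|$. If in addition $A$ has further legs, then $\|A[\xi^2]\|_2\le C\sqrt d\,\|A\|$.*
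3. *If $m=3$, then $\|A[\xi^3]-\mathbb EA[\xi^3]\|_2\le C\sqrt d\,\|A\|$.*

*Proof.* Take $q$ copies of $A$, and join the further legs of copies 1 and 2, of copies 3 and 4, and so on. By the moment–cumulant formula, $\mathbb E|A[\xi^m]|^q$ is a sum over partitions of the $qm$ distinguished legs into blocks of size at least two. In each term, every block $b$ is contracted with $\kappa_{|b|}(\xi)$.

Fix a partition. Call a block internal if it meets only one copy. Contracting an internal block multiplies the Euclidean norm of that copy by at most $\sqrt d\,\|\kappa_{|b|}(\xi)\|$. Each copy has at most $\lfloor m/2\rfloor$ internal blocks.

Absorb every other block into the first copy that it meets. Its cumulant acts there as a linear map, from the legs in that copy to the remaining legs of the block. This multiplies the norm of the copy by at most $\|\kappa_{|b|}(\xi)\|$.

We are left with $q$ tensors, each leg of which is joined to a different tensor. By the Cauchy–Schwarz inequality, their full contraction is bounded by the product of their Euclidean norms. There are at most $(qm)^{qm}$ partitions, and $\prod_b(2\,|b|!)\le(2qm)^{qm}$. This proves part 1.

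For $m=2,3$, centring removes exactly those partitions in which the $m$ legs of some copy form a block. For $m=2$ no internal block remains, which gives the first claim of part 2. For $m=3$ a copy has at most one internal block, and it is a pair. The second claim of part 2, and part 3, now follow from $|A|\le\sqrt d\,\|A\|$ and $|A[\kappa_2(\xi)]|\le4\sqrt d\,\|A\|$. ∎

#### 2.2.3 Quantifying the approximation for the maximised likelihood

**Proposition 2.4.** *Let $\Pi$ be an orthogonal projection of $\mathbb R^d$. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le Cd/N^2$ on which*

$$2N\sup_{\theta\in\operatorname{range}\Pi}\ell(\theta)=|\Pi Y|^2-\frac\epsilon3\,\kappa[(\Pi Y)^3]+\mathcal R,\qquad\text{where }\ \mathbb E\,1_\Omega|\mathcal R|\le C\frac dN .$$

*Proof.* Put $\zeta_i=\Pi\xi_i$ and $\theta_k=N^{-1}\sum_{i\le k}\zeta_i$, so that $\theta_0=0$ and $\theta_N=\Pi\bar\xi$. Let $\Omega_k$ be the event that $|\zeta_i|\le N/2$ and $\theta_i\in\mathcal G$ for all $1\le i\le k$. Let $\Omega_k^+=\Omega_{k-1}\cap\{|\zeta_k|\le N/2\}$. Define

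$$R(\theta)=K(\theta)-\tfrac12|\theta|^2-\tfrac16\kappa[\theta^3],\qquad G(\theta)=\nabla K(\theta)-\theta .$$

**Step 1: expansion along the walk.** Let $F$ be one of $R,\nabla R,\nabla^2R,\nabla^3R,G,\nabla G$. Then $F(0)=0$, and on $\mathcal G$ we have $|\nabla^mF|\le2(m+3)!\sqrt d$ for $m\ge3$. Expanding each step in its Taylor series gives, on $\Omega_k^+$,

$$F(\theta_k)=M_k+\sum_{i\le k}(a_i+b_i), \tag{2.4}$$

where

$$M_k=\frac1N\sum_{i\le k}1_{\Omega_{i-1}}\nabla F(\theta_{i-1})[\zeta_i],\qquad a_i=\frac{1_{\Omega_{i-1}}}{2N^2}\nabla^2F(\theta_{i-1})[\zeta_i^2],$$

$$b_i=1_{\Omega_i^+}\sum_{m\ge3}\frac{\nabla^mF(\theta_{i-1})[\zeta_i^m]}{m!\,N^m}.$$

The sequence $M_k$ is a martingale. We claim that

$$\|b_i\|_2\le Cd/N^3. \tag{2.5}$$

Apply Lemma 2.3(1) conditionally on the past, and use $\sqrt d\le N$. The $m$th term of $b_i$ then has $L^2$ norm at most

$$(Cm)^{2m}\,d\,N^{-1-\lceil m/2\rceil}.$$

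For $m=3,4$ this is at most $CdN^{-3}$. For $5\le m\le6\log_2N$ it is at most $dN^{-3}(Cm^2N^{-1/6})^m\le2^{-m}dN^{-3}$, because $N$ is large. For larger $m$ we use $|\zeta_i|\le N/2$ instead, which bounds the term by $2(m+3)^3\sqrt d\,2^{-m}$. Summing over $m$ proves (2.5).

**Step 2: the size of the remainder.** For a tensor field $H$ on $\mathcal G$, write $[H]=\max_k\|1_{\Omega_k}H(\theta_k)\|_2$. Orthogonality of martingale increments gives $\|M_k\|_2\le2N^{-1/2}[\nabla F]$. Lemma 2.3(1) gives $\|a_i\|_2\le C\sqrt d\,[\nabla^2F]/N^2$.

If $F\ne R$, then $\nabla^2F$ has further legs and $\|\nabla^2F\|\le C$ on $\mathcal G$. Lemma 2.3(2) then also gives

$$\|a_i\|_2\le C\sqrt d/N^2 . \tag{2.6}$$

Hence

$$[F]\le C\Big(\frac{[\nabla F]}{\sqrt N}+\frac{\sqrt d}N\,\beta+\frac d{N^2}\Big), \tag{2.7}$$

where we may take $\beta=[\nabla^2F]$, and for $F\ne R$ we may also take $\beta=1$.

We start from $[\nabla^3K],[\nabla^4K]\le C\sqrt d$. Using (2.7) with $\beta=1$, we obtain successively

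$$[\nabla G],\ [\nabla^3R]\le C\sqrt{d/N},\qquad\qquad [G],\ [\nabla^2R]\le C\sqrt d/N. \tag{2.8}$$

Using it with $\beta=[\nabla^2F]$, first for $F=\nabla R$ and then for $F=R$, we obtain

$$[\nabla R]\le Cd/N^{3/2},\qquad [R]\le Cd/N^2. \tag{2.9}$$

**Step 3: the walk stays in $\mathcal G$.** We first bound a general matrix martingale. Let its increments be $D_i=T_i[\zeta_i]/N$, where the $T_i$ are predictable linear maps into symmetric matrices with $\|T_i\|\le6$. Write $S_k=\sum_{i\le k}D_i$.

For one such map $T$, let $T_1,\dots,T_d$ now denote the images of the basis vectors. The matrix $B=\sum_aT_a^2$ satisfies $\|B\|\le36$ and $\operatorname{tr}B\le36d$, so $|B|\le C\sqrt d$. The tensor $(T_aT_b)_{a,b}$ has Euclidean norm $|B|$, and $\mathbb E\,T[\zeta_i]^2\preceq4B$. Together with Lemma 2.3(2), these facts give

$$\mathbb E(D_i^2\mid\text{past})\preceq CN^{-2}I,\qquad \mathbb E\operatorname{tr}S_k^2\le Cd/N,\qquad \mathbb E\operatorname{tr}D_i^4\le Cd/N^4 .$$

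For symmetric matrices, expansion and the Cauchy–Schwarz inequality yield

$$\operatorname{tr}(S+D)^4\le\operatorname{tr}S^4+4\operatorname{tr}S^3D+8\operatorname{tr}S^2D^2+3\operatorname{tr}D^4 .$$

Summing over the steps gives $\mathbb E\operatorname{tr}S_N^4\le Cd/N^2$. Since $\operatorname{tr}S_k^4$ is a submartingale, Doob's inequality gives

$$\mathbb P\big(\max_k\|S_k\|>\tfrac18\big)\le Cd/N^2. \tag{2.10}$$

Next, $\mathbb E|\zeta_i|^2\le4d\le N^2/8$, and $\operatorname{Var}|\zeta_i|^2\le Cd$ by Lemma 2.3(2). So $\mathbb P(\max_i|\zeta_i|>N/2)\le Cd/N^3$.

Suppose that all $|\zeta_i|\le N/2$ but $\Omega_N$ fails. At the first failure $k$, the event $\Omega_k^+$ holds and $\theta_k$ is interior to the domain of $K$. Thus either $\|L\theta_k\|>1$ or $\|\nabla G(\theta_k)\|>1/4$.

Now use (2.4) with $F=\nabla G$. Both $L\theta_k$ and $M_k$ are martingales covered by (2.10). By (2.5) and (2.6), the sum $\sum_{i\le N}(|a_i|+|b_i|)$ has $L^2$ norm at most $C\sqrt d/N$. It therefore exceeds $1/8$ with probability at most $Cd/N^2$. Altogether, $\mathbb P(\Omega_N^c)\le Cd/N^2$.

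**Step 4: maximisation.** Let $\Omega=\Omega_N\cap\{|G(\theta_N)|\le1/120\}$. By (2.8) and Step 3, $\mathbb P(\Omega^c)\le Cd/N^2$.

The gradient at $\theta_N$ of the restriction of $\ell$ to the range of $\Pi$ is $-\Pi G(\theta_N)$. By (2.3), for $v$ in this range with $|v|\le1/30$, we have on $\Omega$

$$\ell(\theta_N+v)\le\ell(\theta_N)+|G(\theta_N)|\,|v|-|v|^2/4 .$$

When $|v|=1/30$, the right side is at most $\ell(\theta_N)$. By concavity the supremum is attained in this ball, and

$$0\le\sup_{\operatorname{range}\Pi}\ell-\ell(\theta_N)\le|G(\theta_N)|^2 .$$

Finally,

$$2N\ell(\theta_N)=|\Pi Y|^2-\frac\epsilon3\kappa[(\Pi Y)^3]-2NR(\theta_N).$$

Hence $|\mathcal R|\le2N(|R(\theta_N)|+|G(\theta_N)|^2)$, and (2.8) and (2.9) finish the proof. ∎

#### 2.2.4 Quantifying the chisquare approximation

By a *hybrid sum* we mean $\epsilon$ times a sum of at most $N$ independent admissible vectors, each with covariance a multiple of $I$. Let $Q$ be an orthogonal projection of rank $r$.

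**Proposition 2.5.**

1. *Let $V$ be a hybrid sum in $\mathbb R^d$, and let $A$ be a symmetric tensor with $m\in\{1,3\}$ legs. If $\sup|g^{(j)}|\le r^{-j/2}$ for $0\le j\le3$, then*
$$|\mathbb E\,g(|QV|^2)A[V^m]|\le C\epsilon\sqrt d\,|A| .$$
2. *If $|h|_r\le1$, then $|\mathbb Eh(|QY|^2)-\mathbb Eh(\chi^2_r)|\le C\epsilon^2$.*

*Proof.* We replace the summands one at a time by Gaussian vectors with the same covariance. Let $\xi$ be the current summand or its replacement, with covariance $wI$. Let $U$ be the hybrid sum of the other summands. Then

$$|Q(U+\epsilon\xi)|^2=u+\epsilon\delta_1+\epsilon^2\delta_2,$$

where

$$u=|QU|^2+\epsilon^2wr,\qquad \delta_1=2\langle QU,\xi\rangle,\qquad \delta_2=|Q\xi|^2-wr .$$

Lemma 2.3 gives $\|\delta_1\|_q+\|\delta_2\|_q\le C_q\sqrt r$ for even $q$. In the expansions below, the coefficients of $\epsilon^0$, $\epsilon^1$ and $\epsilon^2$ are polynomials in $\xi$ of degree at most two. Their expectations are unchanged by the replacement.

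*Part 1.* Taylor expansion about $u$ writes $g(u+\epsilon\delta_1+\epsilon^2\delta_2)$ as $g_0+\epsilon g_1+\epsilon^2g_2+\epsilon^3g_3$. The coefficients are

$$g_0=g(u),\qquad g_1=g'(u)\delta_1,\qquad g_2=g'(u)\delta_2+\tfrac12g''(u)\delta_1^2,$$

and $g_3$ collects the remainder. All four have $L^2$ norm at most $C$. Also,

$$A[(U+\epsilon\xi)^m]=\sum_j\binom mj\epsilon^jA[U^{m-j},\xi^j].$$

By two applications of Lemma 2.3(1), each coefficient here has $L^2$ norm at most $C\sqrt d\,|A|$. One replacement therefore changes the expectation by at most $C\epsilon^3\sqrt d\,|A|$. There are at most $\epsilon^{-2}$ replacements, and the final expectation is zero by symmetry.

*Part 2.* Work in the range of $Q$, so that $d=r$. Expand $h$ to third order about $u$. The terms beyond order $\epsilon^3$ have total $L^1$ norm at most $C\epsilon^4$. The coefficient of $\epsilon^3$ is $h''(u)\delta_1\delta_2+\frac16h'''(u)\delta_1^3$. Its conditional expectation given $U$ is

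$$2h''(u)\,\kappa_3(\xi)[U,I]+\tfrac43h'''(u)\,\kappa_3(\xi)[U^3].$$

Both $|\kappa_3(\xi)[I]|$ and $|\kappa_3(\xi)|$ are at most $12\sqrt r$. Apply part 1, with $g$ a translate of $rh''$ and of $r^{3/2}h'''$ respectively. The expectation of the last display is then at most $C\epsilon$ in absolute value.

So each of the $N$ replacements costs at most $C\epsilon^4$. The final Gaussian sum has identity covariance. ∎

#### 2.2.5 Bounding the remaining terms

Let $\Pi$ be the projection onto $\Theta_0$ and put $Q=I-\Pi$. Define a symmetric tensor $A$ by

$$A[y^3]=-\tfrac13\big(\kappa[y^3]-\kappa[(\Pi y)^3]\big),$$

so that $\|A\|\le4$. Proposition 2.4, applied to $I$ and to $\Pi$, gives

$$\big|\mathbb Eh(W)-\mathbb Eh\big(|QY|^2+\epsilon A[Y^3]\big)\big|\le C\frac d{N^2}+C\frac d{N\sqrt r}\le C\eta .$$

Expand $h$ about $|QY|^2$. By Proposition 2.5(1) with $g=\sqrt r\,h'$, the first-order term satisfies

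$$\epsilon\,\big|\mathbb E\,h'(|QY|^2)A[Y^3]\big|\le C\epsilon^2r^{-1/2}\sqrt d\,|A|\le C\eta .$$

Since $\kappa_3(Y)=\epsilon\kappa$, we have $|\mathbb EA[Y^3]|\le\epsilon|A||\kappa|\le C\epsilon d$. By Lemma 2.3(3), the second-order remainder is at most

$$\frac{\epsilon^2}{2r}\,\mathbb EA[Y^3]^2\le C\frac{\epsilon^2d+\epsilon^4d^2}r\le C\eta .$$

Proposition 2.5(2) and $\epsilon^2\le\eta$ now give (2.1).

For (2.2), smooth the indicator of a half-line over an interval of length $\delta\sqrt r$, where $\delta\le1$. The resulting function has $|h|_r\le C\delta^{-6}$, and the interval has $\chi^2_r$-probability at most $C\sqrt\delta$. The choice $\delta=\eta^{2/13}$ completes the proof of Theorem 2.1. ∎

## 3 Examples

### 3.1 Example: log-concave families

**Corollary 3.1.** *Suppose that the sufficient statistic has a log-concave density on $\mathbb R^d$. Then (R) holds with $L=0$ and $\psi^2\le C\log(2d)$. In particular,*

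$$|\mathbb Eh(W)-\mathbb Eh(\chi^2_r)|\le C\,\frac{d\log(2d)}{n\sqrt r}\,|h|_r .$$

**Remark 3.2.** Wilks' theorem thus holds uniformly over all such families when $d\log(2d)=o(n\sqrt r)$. The logarithm comes only from the Poincaré inequality quoted below, and any improvement of that inequality carries over.

*Proof.* We use the following theorem of Klartag (2023). If $\xi$ is log-concave in $\mathbb R^d$, then for locally Lipschitz $f$,

$$\operatorname{Var}f(\xi)\le C\log(2d)\,\|\operatorname{Cov}\xi\|\;\mathbb E|\nabla f(\xi)|^2 .$$

Fix $\theta\in\mathcal G$ and let $\xi$ be the centred version of $P_\theta$. It is log-concave, with covariance at most $2I$. So it satisfies a Poincaré inequality with some constant $\lambda^2\in[1,C\log(2d)]$. We iterate this inequality, in the spirit of Adamczak and Wolff (2015).

Let $k$ be the cumulant generating function of $\xi$. Define symmetric tensors $H_a(x)$, the Appell polynomials, by

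$$e^{\langle s,x\rangle-k(s)}=\sum_{a\ge0}H_a(x)[s^a].$$

Then $H_1(x)=x$, and $\mathbb EH_a(\xi)=0$ for $a\ge1$. For symmetric $S$ we have $\partial_j\langle H_a,S\rangle=\langle H_{a-1},S[e_j]\rangle$. Induction on $a$, using the Poincaré inequality, gives

$$\mathbb E\langle H_a(\xi),S\rangle^2\le2\lambda^{2a-2}|S|^2 .$$

Hence $M_{ab}=\mathbb E\,H_a(\xi)\otimes H_b(\xi)$, viewed as a map from $b$ legs to $a$ legs, has operator norm at most $2\lambda^{a+b-2}$.

Multiplying two generating functions and taking expectations and logarithms, we get

$$\sum_{a,b\ge1}\frac{\kappa_{a+b}(\xi)[s^a,t^b]}{a!\,b!}=k(s+t)-k(s)-k(t)=\log\Big(1+\sum_{a,b\ge1}M_{ab}[s^a,t^b]\Big).$$

Let $m=a+b$ and expand the logarithm. This expresses $\kappa_m(\xi)/(a!\,b!)$ as a combination of operators $M_{a_1b_1}\otimes\dots\otimes M_{a_lb_l}$, symmetrised on each side, where $\sum_i a_i=a$ and $\sum_i b_i=b$. There are at most $2^m$ terms, and their coefficients are at most one in absolute value. Each operator has norm at most $2^l\lambda^{m-2l}\le2^m\lambda^{m-2}$. Therefore, for $m\ge3$,

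$$\|\nabla^mK(\theta)\|\le m!\,4^m\lambda^{m-2}\le m!\,(64\lambda)^{m-2}.\qquad∎$$

### 3.2 Example: Gaussian graphical models

Let the observations be $N_p(0,J^{-1})$, where the precision matrix $J$ lies in a linear space $\mathcal L$ of symmetric matrices with $\dim\mathcal L=d$. In a graphical model, $\mathcal L$ consists of the matrices whose off-diagonal entries vanish outside the edges of a graph. The null hypothesis is any affine subspace of $\mathcal L$ of codimension $r$ containing the true value $J_0$.

**Corollary 3.3.** *Condition (R) holds with $\psi^2\le Cp$. For a graphical model with maximal degree $\Delta$, it holds with $\psi^2\le C\varkappa^2(\Delta+1)$, where $\varkappa$ is the condition number of $J_0$.*

**Remark 3.4.** The graph need not be decomposable. For bounded $\Delta$ and $\varkappa$, a test with $r\asymp p$ restrictions is valid when $p=o(n^2)$, far into the range where the sample covariance matrix is singular. For the saturated model with $r\asymp p^2$, the condition becomes $p=o(n^{1/2})$. This is the threshold found by He et al. (2021) for the classical tests of covariance structure.

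*Proof.* Let $A_1,\dots,A_d$ be a basis of $J_0^{-1/2}\mathcal LJ_0^{-1/2}$, orthonormal for the inner product $\frac12\operatorname{tr}(AA')$. Put $A\theta=\sum_a\theta_aA_a$ and $\sigma^2=\|\sum_aA_a^2\|$. In the parametrisation $J=J_0^{1/2}(I-A\theta)J_0^{1/2}$,

$$K(\theta)=-\tfrac12\log\det(I-A\theta)-\tfrac12\operatorname{tr}A\theta .$$

Take $L=2A$, so that $\|L\|=2\max(\sqrt2,\sigma)$. On $\mathcal G$, the matrix $\Gamma=(I-A\theta)^{-1}$ has norm at most 2. The tensor $\nabla^mK(\theta)$ is half the sum, over the $(m-1)!$ cyclic orders, of the tensors $\operatorname{tr}(\Gamma A_{a_1}\cdots\Gamma A_{a_m})$.

Fix one such tensor, and split its legs into inputs and outputs. Choose one input and one output, and follow both arcs of the cycle from the first to the second. This writes the resulting matrix as a composition of linear maps:

- The chosen input is mapped to a matrix, with norm $\sqrt2$.
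- Each of the $m-2$ intermediate factors acts on one matrix index, and absorbs an input or emits an output, with norm $\sigma$.
- Each factor $\Gamma$ has norm at most 2.
- The chosen output is read off, with norm $\sqrt2$.

So $\|\nabla^mK(\theta)\|\le(m-1)!\,2^m\sigma^{m-2}$, and (R) holds with $\psi=8\max(1,\sigma)$.

Completing the $A_a$ to an orthonormal basis of all symmetric matrices gives $\sigma^2\le p+1$.

For a graph, write $\sigma^2=\sup_{|u|=1}\mathbb E|(AZ)u|^2$, with $Z$ standard normal. We have $AZ=J_0^{-1/2}MJ_0^{-1/2}$, with $M$ Gaussian in $\mathcal L$. The covariance of $M$ is at most $\|J_0\|^2$ times that of the standard Gaussian element $M_0$ of $\mathcal L$, for the inner product above. Since $\mathbb EM_0^2\preceq(\Delta+2)I$, it follows that $\sigma^2\le\varkappa^2(\Delta+2)$. ∎

### 3.3 Example: Ising models

Consider a graph with maximal degree at most $\Delta\ge1$. Let $e$ range over its vertices and edges, of which there are $d$ in total. For spins $s_i\in\{-1,1\}$, put $T_e=\prod_{i\in e}s_i$. The model has probabilities $\exp(\sum_e\beta_eT_e)/Z(\beta)$, and the true parameter is $\beta^0$.

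**Corollary 3.5.** *Suppose that $\max_e|\beta_e^0|\le b$. Suppose also that, for some $\rho\in(0,1]$, we have $Z(\beta)\ne0$ for all complex $\beta$ with $\max_e|\beta_e-\beta^0_e|<2\rho$. Then (R) holds with $\psi$ depending only on $\Delta$, $b$ and $\rho$.*

**Remark 3.6.** Barvinok and Barvinok (2021) prove that $Z(\beta)\neq0$ if, for some $\delta\in(0,1)$ and all $i$,

$$\sum_j|\Re\beta_{ij}|\le1-\delta,\qquad \sum_j|\Im\beta_{ij}|\le\delta^2/10,\qquad |\Im\beta_i|\le\delta^2/10 .$$

So the zero-free condition holds, with $\rho=\delta^2/(20\Delta)$, whenever $\max_i\sum_j|\beta^0_{ij}|\le1-2\delta$. In this high-temperature region, with bounded degrees and fields, Wilks' theorem holds for every affine hypothesis with $d=o(n\sqrt r)$.

*Proof.* We first bound the cumulants. The passage from a zero-free region to covariance bounds follows the idea of Chen, Liu and Vigoda (2021).

Let $\max_e|\beta_e-\beta_e^0|<\rho$. Adding $t$ to $\beta_e$ multiplies $Z$ by $\cosh t+(\partial_e\log Z)\sinh t$. This factor has no zero with $|t|<\rho$, which forces $|\partial_e\log Z|\le2/\rho$.

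Now let $\beta$ be real with $\max_e|\beta_e-\beta^0_e|\le\rho/2$, and put $A=\nabla^m\log Z(\beta)$. For sign vectors $z_2,\dots,z_m$, Cauchy's estimate bounds every coordinate of $A[z_2,\dots,z_m]$ by $(2m/\rho)^m$. So the symmetric matrix $A[z_3,\dots,z_m]$ has absolute row sums at most $(2m/\rho)^m$, and its operator norm obeys the same bound.

Let $S$ and $S'$ be tensors with $a$ and $m-a$ legs. Let $\mathbf z$ and $\mathbf z'$ be lists of $a-1$ and $m-a-1$ independent uniform sign vectors. Then

$$A[S,S']=\mathbb E\,A\big[S[\mathbf z],\mathbf z,S'[\mathbf z'],\mathbf z'\big],\qquad \mathbb E|S[\mathbf z]|^2=|S|^2,\qquad \mathbb E|S'[\mathbf z']|^2=|S'|^2 .$$

Hence $\|A\|\le(2m/\rho)^m\le m!\,(6/\rho)^m$.

Next we bound the Fisher information $I_0$ from below. Let $f=\sum_eu_eT_e$, and let $\operatorname{Var}_e$ denote the variance given the spins outside $e$. The law of the spins in $e$ and its neighbourhood has all probabilities bounded below in terms of $\Delta$ and $b$. Comparison with uniform spins therefore gives $\mathbb E\operatorname{Var}_ef\ge c(\Delta,b)u_e^2$.

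Consider a family of sets $e$ that are pairwise disjoint and non-adjacent. Given the remaining spins, these sets are independent and $f$ is additive over them. So $\operatorname{Var}f\ge\sum_e\mathbb E\operatorname{Var}_ef$, with the sum taken over the family. All vertices and edges can be covered by $C(\Delta)$ such families. Therefore $I_0\succeq c(\Delta,b)I$.

Condition (R) follows in the coordinates $\beta=\beta^0+I_0^{-1/2}\theta$, with $L\theta=(2/\rho)\operatorname{diag}(I_0^{-1/2}\theta)$. ∎

### 3.4 Example: normal means, and optimality of the bound

The last example is the model of Neyman and Scott (1948). The observations are $N_p(\mu,vI)$, so that $d=p+1$. For $1\le r\le d$ we test $H_0: v=1,\ \mu_1=\dots=\mu_{r-1}=0$. The true mean is $\mu=0$.

**Proposition 3.7.** *Condition (R) holds with an absolute constant $\psi$. For $n$ larger than an absolute constant, there is an $h$ with $|h|_r\le1$ such that*

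$$|\mathbb Eh(W)-\mathbb Eh(\chi^2_r)|\ge c\min\Big\{1,\frac d{n\sqrt r}\Big\}.$$

*As $n\to\infty$, the Kolmogorov distance between $W$ and $\chi^2_r$ tends to zero if and only if $d=o(n\sqrt r)$.*

**Remark 3.8.** For a pair of observations $z,z'$, the sufficient statistic $(x,y)=(z+z',|z|^2+|z'|^2)$ has density proportional to $e^{-y/2}(y-|x|^2/2)_+^{p/2-1}$. This is log-concave for $p\ge2$. So Corollary 3.1 is also optimal, apart from the logarithm.

*Proof.* The normalised statistic is $(z,(|z|^2-p)/\sqrt{2p})$. With $\theta=(u,\sqrt{2p}\,s)$,

$$K(\theta)=-\frac p2\log(1-2s)-ps+\frac{|u|^2}{2(1-2s)}.$$

Take $L\theta=\operatorname{diag}(u_1,\dots,u_p,4s)$. On $\mathcal G$ we have $|u|^2\le p$ and $|s|\le1/4$. Each derivative in the last coordinate contributes a factor of order $p^{-1/2}$, and at most two derivatives can fall on $u$. Hence $|\nabla^mK|\le m!\,C^mp^{(3-m)/2}$ for $m\ge3$, which gives (R).

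Put $q=p/2$ and $\alpha=nq$. Direct maximisation gives

$$W=\chi^2_{r-1}+2\{V-\alpha-\alpha\log(V/\alpha)\},$$

where $V$ is independent of $\chi^2_{r-1}$ and has the gamma distribution with shape $\alpha-q$. With $\omega=1-2it$, the gamma integral yields

$$\mathbb Ee^{itW}=\omega^{-r/2}e^{\phi(\omega)-\phi(1)},$$

where

$$\phi(\omega)=\log\Gamma(\alpha\omega-q)-(\alpha\omega-q-\tfrac12)\log(\alpha\omega)+\alpha\omega .$$

Stirling's series for the digamma function gives, uniformly in $p$ and in $|\omega-1|\le1/2$,

$$\phi'(\omega)=-\frac\gamma{\omega^2}\,\big(1+O(1/n)\big),\qquad \gamma=\frac1n\Big(\frac p4+\frac12+\frac1{6p}\Big)\ge\frac d{4n}.$$

Thus $\phi(\omega)-\phi(1)=2it\gamma\,(1+O(t)+O(1/n))$. Choose $t=c\min(r^{-1/2},1/\gamma)$, with $c$ small. Since $|\omega^{-r/2}|\ge e^{-rt^2}$, we obtain

$$|\mathbb Ee^{itW}-\mathbb Ee^{it\chi^2_r}|\ge c\min(1,\gamma/\sqrt r).$$

One of the functions $\cos(tx)$ and $\sin(tx)$ is the required $h$.

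The variables $(\chi^2_r-r)/\sqrt r$ are tight. So if the Kolmogorov distance tends to zero, then $\mathbb Eh(W)-\mathbb Eh(\chi_r^2)\to0$ uniformly over $|h|_r\le1$, and this forces $d=o(n\sqrt r)$. The converse is (2.2). ∎

## References

Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* 162, 531–586.

Anastasiou, A. and Reinert, G. (2018). Bounds for the asymptotic distribution of the likelihood ratio. arXiv:1806.03666, version of June 2018.

Barvinok, A. and Barvinok, N. (2021). More on zeros and approximation of the Ising partition function. *Forum Math. Sigma* 9, e46.

Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

Chen, Z., Liu, K. and Vigoda, E. (2021). Spectral independence via stability with applications to Holant-type problems. *Proc. 62nd IEEE Symposium on Foundations of Computer Science*.

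Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23, 532–569.

Gaunt, R. E. (2021). Bounds for the chi-square approximation of the power divergence family of statistics. arXiv:2107.00535.

Gaunt, R. E., Pickett, A. M. and Reinert, G. (2017). Chi-square approximation by Stein's method with application to Pearson's statistic. *Ann. Appl. Probab.* 27, 720–756.

He, Y., Meng, B., Zeng, Z. and Xu, G. (2021). On the phase transition of Wilks' phenomenon. *Biometrika* 108, 741–748.

Klartag, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*, Paper 4.

Laddha, A., Lee, Y. T. and Vempala, S. (2020). Strong self-concordance and sampling. *Proc. 52nd ACM Symposium on Theory of Computing*.

Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. *Econometrica* 16, 1–32.

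Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16, 356–366.

Sartori, N. (2003). Modified profile likelihoods in models with stratum nuisance parameters. *Biometrika* 90, 533–549.

Sur, P., Chen, Y. and Candès, E. J. (2019). The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. *Probab. Theory Related Fields* 175, 487–558.

Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. *Ann. Math. Statist.* 9, 60–62.
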